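\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{observation}{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\,dvol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Log-Sobolev inequality via the ambient heat flow]{The logarithmic Sobolev inequality on non-compact self-shrinkers via the ambient heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 35A23, 94A17}
\keywords{Log-Sobolev inequality, heat flow, Fisher information, self-shrinker}

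\begin{abstract}
We give a short and elementary proof of the sharp logarithmic Sobolev inequality of Wang, Xia and Zhang on complete, non-compact, properly embedded self-shrinkers. We convolve a density on the submanifold with the heat kernel of the surrounding Euclidean space and adapt Stam's proof of the classical inequality. The only geometric identity needed is the divergence theorem. No equation is solved on the submanifold and no transport map is constructed. The proof applies to every complete immersed submanifold, without any growth condition.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Brendle22}, Brendle used the Alexandrov--Bakelman--Pucci (ABP) method to find the sharp form of Ecker's logarithmic Sobolev inequality (LSI) \cite{Ecker} on closed submanifolds. For an $n$-dimensional submanifold $\Sigma$ of $\R^{n+m}$ with mean curvature vector $H$, write
\[
d\gamma=\gamma_0\dv,\qquad \gamma_0=(4\pi)^{-\frac n2}e^{-\frac{|x|^2}4},\qquad \alpha_0=n+\frac n2\log(4\pi).
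\]

\begin{thmA}[\cite{Brendle22}]
Suppose that $\Sigma$ is closed, and let $f,\varphi$ be positive functions with $\int_\Sigma f\dv=\int_\Sigma\varphi\,d\gamma=1$. Then
\begin{align}
\int_\Sigma f\log f\dv&\le\int_\Sigma\Big(\frac{|\nabla f|^2}{f}+|H|^2f\Big)\dv-\alpha_0,\label{LSI}\\
\int_\Sigma\varphi\log\varphi\,d\gamma&\le\int_\Sigma\Big(\frac{|\nabla\varphi|^2}{\varphi}+\Big|H+\frac12x^\perp\Big|^2\varphi\Big)\,d\gamma.\label{GLSI}
\end{align}
\end{thmA}

The last term in \eqref{GLSI} vanishes when $\Sigma$ is a \emph{self-shrinker}, that is, when $H+\frac12x^\perp=0$. Wang, Xia and Zhang extended this case to the non-compact setting. Our purpose is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{WXZ}}]\label{thm1}
Let $\Sigma^n\subset\R^{n+m}$ be a complete, non-compact, properly embedded self-shrinker. Then every positive function $\varphi$ with $\int_\Sigma\varphi\,d\gamma=1$ satisfies
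\begin{equation}\label{shrinker}
\int_\Sigma\varphi\log\varphi\,d\gamma\le\int_\Sigma\frac{|\nabla\varphi|^2}{\varphi}\,d\gamma,
\end{equation}
and every positive function $f$ with $\int_\Sigma f\dv=1$ satisfies \eqref{LSI}.
\end{theorem}

Equality holds in \eqref{shrinker} for $\Sigma=\R^n$ and $\varphi=1$. The proof uses neither properness nor embeddedness, and it gives the following more general statement.

\begin{theorem}\label{thm2}
Let $\Sigma^n$ be a complete immersed submanifold of $\R^{n+m}$ without boundary. Then \eqref{LSI} and \eqref{GLSI} hold for all non-negative $f,\varphi$ with $\int_\Sigma f\dv=\int_\Sigma\varphi\,d\gamma=1$.
\end{theorem}

Up to the choice of function spaces, Theorem \ref{thm2} is due to Balogh and Krist\'aly \cite{BK}, who also determined the equality cases. Our contribution is the proof.

Let us recall how the earlier proofs work. Brendle solves an elliptic equation on $\Sigma$. The solution defines a map from a contact set in the normal bundle onto $\R^{n+m}$, and he estimates its Jacobian and applies the area formula. On a non-compact $\Sigma$, the authors of \cite{WXZ} must also construct an entire solution and control it at infinity, which requires polynomial volume growth. Lu \cite{Lu} runs the ABP method with a Neumann problem on compact pieces. Balogh and Krist\'aly obtain the map from a Brenier-type theorem for submanifolds, which they prove for this purpose. Chen and Ma \cite[Section 3]{CM} deduce \eqref{LSI} by applying the sharp $L^2$ Michael--Simon inequality (see Case and Mengesha \cite{CaseM}) to the products $\Sigma^q$ as $q\to\infty$.

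We use none of these tools. We regard $\mu=f\dv$ as a measure on $\R^{n+m}$ and convolve it with the Euclidean heat kernel. The starting point is the following form of the divergence theorem.

\begin{observation}
If $f$ has compact support and $w=\nabla\log f+H$, then every smooth vector field $Y$ on $\R^{n+m}$ satisfies
\[
\int_\Sigma\dive_\Sigma Y\,d\mu=-\int_\Sigma\langle w,Y\rangle\,d\mu .
\]
\end{observation}

Thus tangential derivatives of the heat kernel can be traded for $w$, and $\int|w|^2d\mu$ is exactly the integral on the right of \eqref{LSI}. The normal derivatives stay on the kernel and contribute $\frac m{2t}$ to the Fisher information at time $t$. This matches the blow-up $-\frac m2\log t$ of the entropy as $t\to0$, so the codimension cancels.

For $m=0$ this is Stam's proof \cite{Stam} of the classical LSI, with Blachman's derivation \cite{Blachman} of the Fisher information inequality; see also Carlen \cite{Carlen}. What we add is that their argument works for the singular measure $\mu$ and keeps the sharp constant. The ambient heat flow and its entropy also appear in the work of De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} on the anisotropic Michael--Simon inequality. The computation relating \eqref{LSI} to \eqref{GLSI} is Brendle's.

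Throughout, $\sqrt f$ and $\sqrt\varphi$ belong to $W^{1,2}_{\rm loc}(\Sigma)$, as they do for positive $C^1$ functions, and $|\nabla f|^2/f$ means $4|\nabla\sqrt f|^2$. The integrals on the left of \eqref{LSI}--\eqref{shrinker} are assumed to exist in $[-\infty,\infty]$. By Remark \ref{rem}, this is automatic when the right-hand side is finite.

Section 2 contains the part of the argument that takes place in Euclidean space. Section 3 applies it to submanifolds and proves both theorems.

\section{The heat flow and the classical LSI}

Let $N=n+m$, let $D$ be the gradient of $\R^N$, and let $k_t(y)=(4\pi t)^{-N/2}e^{-|y|^2/4t}$. For a compactly supported probability measure $\mu$ on $\R^N$ and $t>0$, define
\[
u_t(y)=\int k_t(y-x)\,d\mu(x),\qquad E(t)=\int_{\R^N}u_t\log u_t\,dy,\qquad J(t)=\int_{\R^N}\frac{|Du_t|^2}{u_t}\,dy.
\]

\begin{proposition}\label{prop}
Suppose that, for some $\tau>0$,
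\begin{equation}\label{fisher}
J(t)\le\frac n{2(t+\tau)}+\frac m{2t}\qquad\text{for all }t>0.
\end{equation}
Then for all $t>0$,
\begin{equation}\label{entropy}
F(t):=E(t)+\frac m2\log(4\pi et)+\frac n2\log\big(4\pi e(t+\tau)\big)\le0.
\end{equation}
\end{proposition}

\begin{proof}
Since $\mu$ has compact support, $u_t$ has Gaussian decay, and $|\log u_t|$, $|Du_t|/u_t$ and $|\Delta u_t|/u_t$ are $O(1+|y|^2)$, locally uniformly in $t>0$. We may therefore differentiate under the integral and integrate by parts. This gives de Bruijn's identity
\[
E'(t)=\int_{\R^N}(1+\log u_t)\Delta u_t\,dy=-J(t).
\]
Hence $F'\ge0$ by \eqref{fisher}. On the other hand, Jensen's inequality for the convex function $s\log s$ gives
\[
E(t)\le\int_{\R^N}k_t\log k_t\,dy=-\frac N2\log(4\pi et).
\]
So $F(t)\le\frac n2\log(1+\tau/t)$, which tends to $0$ as $t\to\infty$. As $F$ is non-decreasing, $F\le0$.
\end{proof}

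When $m=0$ and $\mu=f\,dx$, the Blachman--Stam inequality says that \eqref{fisher} holds with $\frac n{2\tau}=\int|Df|^2/f\,dx$. Letting $t\to0$ in \eqref{entropy} then gives the classical LSI. We now prove both of these steps for every $m\ge0$.

\section{LSI for non-compact self-shrinkers}

Let $\Sigma$ be as in Theorem \ref{thm2}. We write $x$ for a point of $\Sigma$ and for its position vector, and $\nabla$ for the gradient on $\Sigma$. The tangential and normal parts of a vector $v$ at $x$ are $v^\top$ and $v^\perp$, and $\dive_\Sigma Y$ is the trace of $DY$ over $T_x\Sigma$. The sign convention is $\Delta_\Sigma x=H$.

We first consider $f=\psi^2$, where $0\le\psi\in C_c^\infty(\Sigma)$ and $\int_\Sigma f\dv=1$. Set
\[
d\mu=f\dv,\qquad w=\nabla\log f+H,\qquad I=\int_\Sigma|w|^2\,d\mu=\int_\Sigma\big(4|\nabla\psi|^2+|H|^2\psi^2\big)\dv,
\]
where $w$ is defined on $\{f>0\}$. Integrating $\dive_\Sigma(fY^\top)=f\dive_\Sigma Y+\langle\nabla f+fH,Y\rangle$ over $\Sigma$ proves the Observation:
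\begin{equation}\label{div}
\int_\Sigma\dive_\Sigma Y\,d\mu=-\int_\Sigma\langle w,Y\rangle\,d\mu .
\end{equation}
The choice $Y=x$ gives
\begin{equation}\label{radial}
\int_\Sigma\langle w,x\rangle\,d\mu=-n.
\end{equation}
In particular $I>0$. Let $u_t$, $E$ and $J$ be the quantities of Section 2 for the image of $\mu$ in $\R^N$.

\begin{lemma}\label{lem1}
Inequality \eqref{fisher} holds with $\tau=\frac n{2I}$.
\end{lemma}

\begin{proof}
Write $k=k_t(y-x)$ and $\xi=\frac{x-y}{2t}$, so that $D_yk=k\xi=-D_xk$. Fix $y$ and apply \eqref{div} to $Y=ka$, with $a\in\R^N$ an arbitrary constant vector. We get
\[
\int_\Sigma k\,\xi^\top d\mu=\int_\Sigma k\,w\,d\mu.
\]
Hence, for every $\lambda\in\R$,
\[
Du_t(y)=\int_\Sigma k\,\xi\,d\mu=\int_\Sigma k\,\big(\lambda w+(1-\lambda)\xi^\top+\xi^\perp\big)\,d\mu.
\]
Since $u_t(y)=\int_\Sigma k\,d\mu$, the Cauchy--Schwarz inequality yields
\[
\frac{|Du_t(y)|^2}{u_t(y)}\le\int_\Sigma k\,\big|\lambda w+(1-\lambda)\xi^\top+\xi^\perp\big|^2\,d\mu.
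\]
Now integrate in $y$. For fixed $x$, the vector $w$ and the two projections do not depend on $y$, while $\xi$ has mean zero and covariance $\frac1{2t}\mathrm{Id}$ under the probability measure $k\,dy$. Therefore
\[
J(t)\le\lambda^2\frac n{2\tau}+(1-\lambda)^2\frac n{2t}+\frac m{2t}.
\]
Taking $\lambda=\frac\tau{t+\tau}$ gives \eqref{fisher}.
\end{proof}

The next lemma expresses the fact that $\Sigma$ is flat at small scales. Much finer expansions of $u_t$ are known, see \cite{BD}, but Fatou's lemma is enough here.

\begin{lemma}\label{lem2}
We have $\displaystyle\liminf_{t\to0}\Big(E(t)+\frac m2\log(4\pi et)\Big)\ge\int_\Sigma f\log f\dv$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$ with $f(x)>0$ and $z\in\R^N$, put
\[
q_t(x,z)=(4\pi t)^{\frac m2}u_t(x+\sqrt t\,z)=(4\pi t)^{-\frac n2}\int_\Sigma e^{-\frac14\left|z-\frac{x'-x}{\sqrt t}\right|^2}f(x')\dv(x').
\]
Writing $E(t)=\iint k_t(y-x)\log u_t(y)\,dy\,d\mu(x)$ and substituting $y=x+\sqrt t\,z$, we find
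\begin{equation}\label{Eq}
E(t)+\frac m2\log(4\pi t)=\int_\Sigma\int_{\R^N}\log q_t(x,z)\,k_1(z)\,dz\,d\mu(x).
\end{equation}
In the integral defining $q_t$, keep only a normal coordinate ball about $x$ and substitute $x'=\exp_x(\sqrt t\,v)$. Then $(x'-x)/\sqrt t\to v$ as $t\to0$, and Fatou's lemma gives
\begin{equation}\label{limit}
\liminf_{t\to0}q_t(x,z)\ge(4\pi)^{-\frac n2}f(x)\int_{T_x\Sigma}e^{-\frac14|z-v|^2}dv=f(x)\,e^{-\frac14|z^\perp|^2}.
\end{equation}

To pass to the limit in \eqref{Eq} we need an integrable lower bound. As $\psi$ is Lipschitz with compact support, there is $\delta>0$ with the following property. For $t\le1$, the geodesic ball about $x$ of radius $r=\delta\psi(x)\sqrt t$ has $r\le\sqrt t$ and volume at least $\delta r^n$, and $\psi\ge\psi(x)/2$ on it. Keeping only this ball, we obtain
\[
q_t(x,z)\ge c\,\psi(x)^{n+2}e^{-\frac14(|z|+1)^2}\qquad(0<t\le1),
\]
with $c>0$ independent of $x$, $z$ and $t$. The logarithm of the right-hand side is integrable against $k_1\,dz\,d\mu$, because $\psi^2\log\psi$ is bounded with compact support. So Fatou's lemma applies to \eqref{Eq}. The claim follows from \eqref{limit} and $\frac14\int|z^\perp|^2k_1\,dz=\frac m2$.
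\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1.} \emph{Compact support.} Let $f=\psi^2$ be as above. By Lemma \ref{lem1}, inequality \eqref{entropy} holds with $\tau=\frac n{2I}$. Letting $t\to0$ and using Lemma \ref{lem2}, and then $\log s\le s-1$, we get
\[
\int_\Sigma f\log f\dv\le-\frac n2\log(4\pi e\tau)=\frac n2\log\frac{2I}n-\frac n2\log(4\pi e)\le I-\alpha_0.
\]
This is \eqref{LSI}. For $\varphi=f/\gamma_0$ we have
\[
\log\varphi=\log f+\frac{|x|^2}4+\frac n2\log(4\pi),\qquad w+\frac x2=\nabla\log\varphi+\Big(H+\frac12x^\perp\Big).
\]
The two summands in the second formula are orthogonal. Thus, by \eqref{radial}, the right side of \eqref{GLSI} minus its left side equals
\[
\int_\Sigma\Big(\Big|w+\frac x2\Big|^2-\log\varphi\Big)\,d\mu=I-\alpha_0-\int_\Sigma f\log f\dv\ge0.
\]

\textbf{Step 2.} \emph{Cut-off.} Let $(d\nu,V,\alpha)$ be either $(dvol,|H|^2,\alpha_0)$ or $(d\gamma,|H+\frac12x^\perp|^2,0)$. After normalization, Step 1 says that
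\begin{equation}\label{hom}
\int_\Sigma\eta^2\log\eta^2\,d\nu\le\int_\Sigma\big(4|\nabla\eta|^2+V\eta^2\big)\,d\nu-\alpha M+M\log M,\qquad M=\int_\Sigma\eta^2\,d\nu,
\end{equation}
for all $0\le\eta\in C_c^\infty(\Sigma)$. By mollification and Fatou's lemma (recall $s\log s\ge-1/e$), this extends to non-negative $\eta\in W^{1,2}$ with compact support.

Let $h$ be $f$ or $\varphi$, respectively. We may assume that $\int(4|\nabla\sqrt h|^2+Vh)\,d\nu<\infty$. Exhaust $\Sigma$ by increasing compact sets $K_j$, and set $\chi_j=(1-\dist_\Sigma(\cdot,K_j)/j)_+$. Then $\chi_j\uparrow1$ and $|\nabla\chi_j|\le1/j$, and $\chi_j$ has compact support because $\Sigma$ is complete.

Apply \eqref{hom} to $\eta_j=\chi_j\sqrt h$. We have $\eta_j\uparrow\sqrt h$ and $\nabla\eta_j\to\nabla\sqrt h$ in $L^2(\nu)$, so the right-hand side tends to $\int(4|\nabla\sqrt h|^2+Vh)\,d\nu-\alpha$. The left-hand side is
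\[
\int_\Sigma\chi_j^2\,h\log h\,d\nu+\int_\Sigma h\,\chi_j^2\log\chi_j^2\,d\nu.
\]
The first term tends to $\int h\log h\,d\nu$, by monotone convergence applied to the positive and negative parts. The second tends to $0$ by dominated convergence. This proves \eqref{LSI} and \eqref{GLSI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm2}. Since $H+\frac12x^\perp=0$, inequality \eqref{GLSI} is \eqref{shrinker}.
\end{proof}

\begin{remark}\label{rem}
If $\int(4|\nabla\sqrt h|^2+Vh)\,d\nu<\infty$, then the positive part of $h\log h$ is integrable. Indeed, $g=(\sqrt h-1)_+^2$ vanishes outside $\{h>1\}$, a set of measure at most $1$, so $\int g\log g\,d\nu$ exists. If $g\not\equiv0$, Theorem \ref{thm2} applied to $g/\int g\,d\nu$ shows that this integral is finite. Finally, $h\log h\le C(1+|g\log g|)$ on $\{h>1\}$.
\end{remark}

\begin{remark}
For general submanifolds of polynomial growth, \cite[Theorem 1.2]{WXZ} gives \eqref{LSI} with the extra term $\log\int e^Vf\dv-\int Vf\dv$ on the right, where $V=|H+\frac12x^\perp|^2$. This term is non-negative by Jensen's inequality, so that result also follows from Theorem \ref{thm2}.
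\end{remark}

\end{document}
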